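\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Exa}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\dfn}{\doteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\gev}{\mathscr{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gr}[1]{\mathfrak{#1}}
\newcommand{\GC}{G_{\C}}
\newcommand{\mua}{\mu_{\gr{a}}}
\newcommand{\DF}{(\mathrm{D}_{\FF})}
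\DeclareMathOperator{\Sym}{Sym}

\title[Finiteness and left-invariance of cohomology]{Finite dimensionality and left-invariance of the cohomology of involutive structures on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the left-invariant involutive structures on a compact connected Lie group whose cohomology spaces $H^{p,q}$, with smooth, analytic, Gevrey or generalized coefficients, are all finite dimensional. Finiteness in the bidegrees $(p,p)$ already forces every class in every bidegree to be left-invariant. It holds exactly when the Lie algebra of the structure lies between a parabolic subalgebra and its derived algebra and satisfies a Diophantine condition. In particular, the theorem of Chevalley and Eilenberg extends to all left-invariant elliptic structures. This strengthens results of Ara\'ujo~\cite{araujo}. We also answer a question of Jacobowitz, Jahnke, Novelli and Wehler~\cite{jjnw} on CR structures.
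\end{abstract}

\maketitle

\section{Introduction}

The global behavior of a system of vector fields depends both on its geometry and on the functions on which it acts. For constant coefficients on a torus the dependence is arithmetic: global hypoellipticity is a Diophantine condition (Greenfield and Wallach~\cite{gw72}), and its analytic counterpart is a weaker one (Greenfield~\cite{greenfield72}). For the system of all left-invariant vector fields on a compact connected Lie group no arithmetic is involved, and by Chevalley and Eilenberg~\cite{ce48} left-invariant forms compute the cohomology. We are concerned with the common generalization of these facts.

Let $G$ be a compact connected Lie group with Lie algebra $\gr{g}$. A left-invariant involutive structure $\VV \subset \C TG$ amounts to a complex subalgebra $\gr{v} \subset \C\gr{g}$. Throughout, $\FF$ is one of the spaces $\cinfty(G)$, $\D'(G)$, $\gev^s(G)$, $\D'_s(G)$ of smooth functions, distributions, Gevrey functions and Gevrey ultradistributions, where $s \geq 1$. For each $p$, the complex $\dd'$ of $\VV$ is a Chevalley--Eilenberg complex~\cite[Section~8.3]{araujo}, and its cohomology is
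\[
  H^{p,q}_\VV(G;\FF) = H^q(\gr{v}; \FF \otimes F^p), \qquad F^p \dfn \wedge^p (\C\gr{g}/\gr{v})^*.
\]
A class is \emph{left-invariant} if it has a representative with constant coefficients.

Ara\'ujo~\cite{araujo} characterized closedness of the range of $\dd'$, and finite dimensionality of its cohomology, in terms of the restrictions of $\dd'$ to the eigenspaces $E_\lambda$ of the Laplacian. He deduced that both properties pass from smooth to Gevrey coefficients. He also asked when every class is left-invariant. Assuming finite dimensionality, he reduced this to the vanishing of the cohomology with coefficients in $E_\lambda$, $\lambda \neq 0$, which he proved for $p = 0$ when $\gr{v}$ is elliptic and semisimple.

Left-invariance is known for several other families, mostly for $p = 0$. Pittie~\cite{pittie} treated complex structures. Elliptic structures were treated by Jahnke~\cite{jahnke} under additional algebraic and topological hypotheses, and by Drei and Jahnke~\cite{dj} in minimal rank. Ara\'ujo, Ferra, Jahnke and Ragognette~\cite{afjr} dealt with globally hypoelliptic real structures. Jacobowitz, Jahnke, Novelli and Wehler~\cite{jjnw} dealt with CR structures of hypersurface type under a division condition, which they found to be necessary for those of type CR0. The known cases are listed in~\cite{dj}, where the problem of finding precise conditions (for $p = 0$) is recorded as open.

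Our main result, Theorem~\ref{thm:main}, makes no assumption on $\gr{v}$. Roughly, it says:
\begin{quote}
The spaces $H^{p,p}_\VV(G;\FF)$ are all finite dimensional if and only if every class in every $H^{p,q}_\VV(G;\FF)$ is left-invariant. This happens exactly when $[\gr{p},\gr{p}] \subset \gr{v} \subset \gr{p}$ for a parabolic subalgebra $\gr{p} \subset \C\gr{g}$, and the nontrivial characters of the corresponding parabolic subgroup are not too small on $\gr{v}$, in a sense dictated by $\FF$.
\end{quote}
Sufficiency (Section~\ref{sec:parabolic}) is a reduction to a flag manifold in the tradition of~\cite{pittie,jahnke,jjnw}. For necessity there is no decomposition of $\gr{v}$ to start from. We pass to an algebraic homogeneous space, not known to be compact (Section~\ref{sec:bundles}), and apply to it the Koszul complex of Carrell and Lieberman~\cite{cl} (Section~\ref{sec:loc}).

In Section~\ref{sec:app} we deduce left-invariance for all elliptic structures in all bidegrees, compute the cohomology, and show that CR structures of type CR1 have infinite dimensional cohomology, as asked in~\cite{jjnw}. For a class containing the real and the CR0 structures we also decide closedness of the range in each bidegree $(0,q)$. An example shows that finiteness in a single bidegree does not imply left-invariance in that bidegree.

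One question is only partly settled. Our condition always implies left-invariance for $p = 0$. If finiteness is assumed \emph{only} for $p = 0$, we recover the condition under a grading hypothesis on $\gr{v}$ (Theorem~\ref{thm:p0}), and we do not know whether that hypothesis can be removed.

\section{From symbols to homogeneous bundles} \label{sec:bundles}

Fix a bi-invariant metric on $G$ and let $E_\lambda$ be the eigenspaces of its Laplacian. Their direct sum $R$ is the ring of regular functions on the complexification $\GC$, a connected reductive algebraic group. Right translations make each $E_\lambda$ a rational $\GC$-module, on which $\C\gr{g}$ acts by left-invariant vector fields. Left translations commute with this action.

\begin{Def}
A family of positive numbers $c_i$ is \emph{$\FF$-admissible relative to} numbers $r_i \geq 0$ if:
\begin{enumerate}
\item for $\FF = \cinfty, \D'$: there are $C, M > 0$ such that $c_i \geq C(1 + r_i)^{-M}$ for all $i$;
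\item for $\FF = \gev^s, \D'_s$: for each $\varepsilon > 0$ there is $C > 0$ such that $c_i \geq C \exp(-\varepsilon r_i^{1/s})$ for all $i$.
\end{enumerate}
\end{Def}

Admissibility is preserved by finite unions. It passes from $(c_i,r_i)$ to $(c'_j,r'_j)$ if, for a fixed $C$, each $j$ has an $i$ with $c_i \leq Cc'_j$ and $r_i \leq C(1 + r'_j)$.

Let $\kappa^{p,q}(\lambda)$ be the least nonzero singular value of
\[
  \dd' : C^q(\gr{v}; E_\lambda \otimes F^p) \longrightarrow C^{q+1}(\gr{v}; E_\lambda \otimes F^p),
\]
discarding those $\lambda$ for which this map is zero. The choice of inner products on $\gr{v}$ and $F^p$ affects it only by bounded factors. We use the results of~\cite{araujo} in the following form.

\begin{Prop}[{\cite[Corollary~2.9 and Theorems~6.4, 6.7, 6.9, 7.2]{araujo}}] \label{prop:araujo} \hfill
\begin{enumerate}
\item With coefficients in $\FF$, the map $\dd'$ from bidegree $(p,q)$ to $(p,q+1)$ has closed range if and only if $\kappa^{p,q}(\lambda)$ is $\FF$-admissible relative to $\lambda^{1/2}$.
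\item $H^{p,q}_\VV(G;\FF)$ is finite dimensional if and only if $H^q(\gr{v}; R \otimes F^p)$ is finite dimensional and $\dd'$ has closed range from bidegree $(p,q-1)$ to $(p,q)$. The inclusion $R \subset \FF$ then induces an isomorphism between these two spaces.
\end{enumerate}
\end{Prop}

Let $H \subset \GC$ be a connected algebraic subgroup, with Levi decomposition $H = L_H \ltimes U_H$ and Lie algebra $\gr{h} = \gr{l}_H \oplus \gr{u}_H$, and let $X \dfn \GC/H$. A finite dimensional rational $H$-module $F$ defines a homogeneous algebraic vector bundle $\OO(F)$ on $X$. For instance, $\Omega^p_X = \OO(\wedge^p(\C\gr{g}/\gr{h})^*)$. Sheaf cohomology is taken in the Zariski topology. There is a standard isomorphism, compatible with left translations,
\begin{equation} \label{eq:bott}
  H^q(X; \OO(F)) \cong H^q(\gr{u}_H; R \otimes F)^{L_H}.
\end{equation}
Indeed, both sides equal the rational cohomology $H^q(H; R \otimes F)$, by~\cite[I.4.10 and I.5.12]{jantzen} and~\cite{hochschild}. For parabolic $H$ this goes back to Bott~\cite{bott}.

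The \emph{hull} of $\gr{v}$ is the smallest algebraic subgroup $H \subset \GC$ whose Lie algebra contains $\gr{v}$. It is connected, and $[\gr{h},\gr{h}] = [\gr{v},\gr{v}] \subset \gr{v}$ by a theorem of Chevalley~\cite[7.9]{borel}. Hence $H$ normalizes $\gr{v}$ and acts trivially on $\gr{h}/\gr{v}$. In particular, each $F^p$ is a rational $H$-module.

\begin{Lem} \label{lem:hull}
If $H$ is the hull of $\gr{v}$ and $M$ is a rational $H$-module, then $H^q(\gr{u}_H;M)^{L_H}$ embeds in $H^q(\gr{v};M)$ for every $q$.
\end{Lem}
\begin{proof}
The quotient of $H$ by $L_H[H,H]$ is commutative and unipotent, so every subspace of its Lie algebra is algebraic. Thus $\gr{v} + \gr{l}_H$ is an algebraic subalgebra, and it equals $\gr{h}$ by minimality.

The subalgebra $\gr{v}_0 \dfn \gr{v} \cap \gr{l}_H$ contains $[\gr{l}_H,\gr{l}_H]$, so it is a direct factor of $\gr{l}_H$. Composing projections gives a homomorphism $\pi: \gr{h} \to \gr{l}_H \to \gr{v}_0$ which is the identity on $\gr{v}_0$. Then $\gr{w} \dfn \gr{v} \cap \ker \pi$ is an ideal of $\gr{h}$ with $\gr{v} = \gr{v}_0 \oplus \gr{w}$ and $\gr{h} = \gr{l}_H \oplus \gr{w}$.

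Restriction to any ideal complementary to $\gr{l}_H$ identifies the relative complex $C^*(\gr{h},\gr{l}_H;M)$ with the $L_H$-invariant cochains on that ideal. These form a direct summand of the complex of all cochains on the ideal, since $L_H$ is reductive. Using $\gr{u}_H$ we get $H^q(\gr{h},\gr{l}_H;M) \cong H^q(\gr{u}_H;M)^{L_H}$. Using $\gr{w}$ we see that the composition $H^q(\gr{h},\gr{l}_H;M) \to H^q(\gr{v};M) \to H^q(\gr{w};M)$ is injective, hence so is its first arrow.
\end{proof}

\begin{Lem} \label{lem:diag}
Let $0 \to A \to B \to C \to 0$ be an exact sequence of finite dimensional rational $H$-modules, with $H$ acting trivially on $C$. For every $F$ and $p$,
\[
  \dim H^p(X;\OO(\wedge^p A \otimes F)) \leq \sum_{i=0}^p \dim \left( \Sym^i C \otimes H^{p-i}(X;\OO(\wedge^{p-i} B \otimes F)) \right).
\]
\end{Lem}
\begin{proof}
Tensor the exact Koszul sequence
\[
  0 \to \wedge^p A \to \wedge^p B \to \wedge^{p-1} B \otimes C \to \cdots \to \Sym^p C \to 0
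\]
with $F$, split it into short exact sequences, and take cohomology.
\end{proof}

\section{Localization} \label{sec:loc}

In this section $H \subset \GC$ is any connected algebraic subgroup and $X = \GC/H$. The next lemma is the localization argument of Carrell and Lieberman~\cite{cl} (see also~\cite{ckp}). We include the proof because $X$ need not be complete.

\begin{Lem} \label{lem:loc}
Let $S \subset H$ be an algebraic torus and $X^S$ its fixed locus. For every $F$,
\[
  \dim H^0(X^S; \OO(F)|_{X^S}) \leq \sum_p \dim H^p(X; \Omega^p_X \otimes \OO(F)).
\]
\end{Lem}
\begin{proof}
Choose $Y$ in the Lie algebra of $S$, not annihilated by the differential of any nontrivial character. It induces a vector field on $X$ whose zero set is the smooth subvariety $X^S$. Put $\Omega^p_X$ in degree $-p$, with contraction by $Y$ as differential. Restriction of forms is an $\OO_X$-linear chain map
\[
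  (\Omega^*_X, \iota_Y) \longrightarrow (\Omega^*_{X^S}, 0).
\]
We claim that it is a quasi-isomorphism. Off $X^S$ the first complex is exact. At a fixed point it suffices to check the claim on the completed local ring, where we may take coordinates $x_j$ that are weight vectors of $S$. Then $Y = \sum_{j \leq r} c_j x_j \partial_j$ with all $c_j \neq 0$, and $X^S = \{x_1 = \cdots = x_r = 0\}$. The first complex is the Koszul complex of the regular sequence $c_1x_1, \ldots, c_rx_r$, tensored with the exterior algebra on the $\dd x_j$, $j > r$. This proves the claim.

Now tensor with $\OO(F)$. The hypercohomology in degree zero of the second complex has $H^0(X^S;\OO(F)|_{X^S})$ as a direct summand. That of the first has a finite filtration whose $p$-th quotient is a subquotient of $H^p(X;\Omega^p_X \otimes \OO(F))$.
\end{proof}

\begin{Prop} \label{prop:parabolic}
If $H^p(X;\Omega^p_X)$ is finite dimensional for every $p$, then $H$ is parabolic.
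\end{Prop}
\begin{proof}
Let $S \subset H$ be a torus and $Z$ its centralizer in $\GC$. Then $Z$ is connected and reductive, and $Z \cap H$ is connected. For $x \in X^S$ the surjection $\C\gr{g} \to T_xX$ remains surjective on $S$-invariants. Hence all $Z$-orbits in $X^S$ are open, and therefore also closed. One of them is $Z/(Z \cap H)$, so Lemma~\ref{lem:loc} gives
\begin{equation} \label{eq:epi}
  \dim \C[Z]^{Z \cap H} < \infty.
\end{equation}

First take for $S$ a maximal torus $S_1$ of $H$. Then $Z \cap H$ is a Cartan subgroup of $H$, so it equals $S_1 \times U_0$ with $U_0$ unipotent. Every irreducible representation of $Z/S_1$ has a nonzero $U_0$-fixed vector, and so contributes to $\C[Z/S_1]^{U_0}$. By~\eqref{eq:epi} there are only finitely many of them, whence $Z = S_1$. Thus $S_1$ is a maximal torus of $\GC$, and $\gr{h}$ is the sum of its Lie algebra and of the root spaces of a closed set $\Psi$ of roots.

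Next, given a root $\alpha$, take for $S$ the identity component of $\ker \alpha \subset S_1$. The roots of $Z$ are $\pm\alpha$. If neither belonged to $\Psi$, then $Z/(Z \cap H) = Z/S_1$ would be an affine surface, contradicting~\eqref{eq:epi}. So $\Psi \cup (-\Psi)$ consists of all the roots. A closed set with this property contains a positive system~\cite[VI.1.7, Proposition~20]{bourbaki}, so $H$ contains a Borel subgroup.
\end{proof}

\section{Structures of parabolic type} \label{sec:parabolic}

Let $P \subset \GC$ be a parabolic subgroup, possibly $\GC$ itself. The group $L \dfn P \cap G$ is connected and contains a maximal torus $T$ of $G$. We have $\gr{p} = \gr{l} \oplus \gr{u}$, where $\gr{l}$ is the complexified Lie algebra of $L$ and $\gr{u}$ is a sum of positive root spaces, for a suitable ordering. Write $\gr{l} = \gr{z} \oplus \gr{l}'$, with $\gr{z}$ the center and $\gr{l}' \dfn [\gr{l},\gr{l}]$. Then $[\gr{p},\gr{p}] = \gr{l}' \oplus \gr{u}$.

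Let $\Gamma \subset \gr{z}^*$ be the lattice of differentials of characters of $P$, whose elements we also regard as weights of $T$. For $\mu \in \Gamma$ let $\C_\mu$ be the corresponding one-dimensional module. We denote by $W$ the Weyl group of $G$ and by $\rho$ the half-sum of the positive roots.

\begin{Def}
The subalgebra $\gr{v}$ is \emph{of parabolic type} if $[\gr{p},\gr{p}] \subset \gr{v} \subset \gr{p}$ for some $P$, that is,
\[
  \gr{v} = \gr{a} \oplus \gr{l}' \oplus \gr{u}, \qquad \gr{a} \subset \gr{z}.
\]
Write $\mua \dfn \mu|_{\gr{a}}$. We say that $\gr{v}$ satisfies \emph{condition $\DF$} if the numbers $|\mua|$, $\mu \in \Gamma \setminus 0$, are positive and $\FF$-admissible relative to $|\mu|$.
\end{Def}

For the rest of this section $\gr{v}$ is of parabolic type. Give it an $L$-invariant inner product for which the three summands are orthogonal. Let $M$ be a finite dimensional rational $P$-module with an $L$-invariant inner product. The center $\gr{z}$ acts on the complex $C^*([\gr{p},\gr{p}];M)$, which is the orthogonal sum of its weight subcomplexes $C^*_\mu(M)$. All the weights lie in $k_0^{-1}\Gamma$, for an integer $k_0$ depending only on $L$. We denote by $\delta$ and $\Box_0$ the differential and the Laplacian of these subcomplexes, and by $\Box$ the Laplacian of $(C^*(\gr{v};M),\dd')$.

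\begin{Lem} \label{lem:split}
We have an orthogonal decomposition $C^*(\gr{v};M) = \bigoplus_\mu \wedge^*\gr{a}^* \otimes C^*_\mu(M)$. On the summand of weight $\mu$,
\[
  \dd'(\eta \otimes \phi) = (\mua \wedge \eta) \otimes \phi + (-1)^{\deg \eta}\, \eta \otimes \delta\phi, \qquad \Box = |\mua|^2 + 1 \otimes \Box_0.
\]
\end{Lem}
\begin{proof}
Forms $\eta \in \wedge^*\gr{a}^*$ are closed. If $\phi \in C^*_\mu(M)$ is extended by zero on $\gr{a}$, Cartan's formula gives $\iota_A \dd'\phi = \mu(A)\phi$ for $A \in \gr{a}$. This proves the first identity. It exhibits the summand as a tensor product of two complexes, so their Laplacians add. The Laplacian of multiplication by $\mua$ is $|\mua|^2$.
\end{proof}

We recall two classical results. The Hochschild--Serre spectral sequence of the ideal $\gr{u} \subset [\gr{p},\gr{p}]$ is $\gr{z}$-equivariant and degenerates~\cite[Theorem~13]{hs53}, so that
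\begin{equation} \label{eq:hs}
  H^*(C^*_\mu(M)) \cong H^*(\gr{l}') \otimes H^*(\gr{u};M)^{\gr{l}'}_\mu.
\end{equation}
The last factor vanishes unless $\mu \in \Gamma$. For such $\mu$, \eqref{eq:bott} reads
\begin{equation} \label{eq:flag}
  H^q(\gr{u}; R \otimes F)^{\gr{l}'}_\mu \cong H^q(\GC/P; \OO(F \otimes \C_{-\mu})).
\end{equation}
Next, if $\mu + \rho$ is regular, let $i(\mu)$ be the number of positive roots $\alpha$ with $\langle \mu + \rho, \alpha \rangle < 0$. For $\mu \in \Gamma$ and $V_\nu$ irreducible of highest weight $\nu$, Kostant's theorem~\cite[Theorem~5.14]{kostant} gives
\begin{equation} \label{eq:kostant}
  \dim H^q(\gr{u};V_\nu)^{\gr{l}'}_\mu =
  \begin{cases}
    1, & \text{if $\mu + \rho \in W(\nu + \rho)$ and $q = i(\mu)$}, \\
    0, & \text{otherwise}.
  \end{cases}
\end{equation}
In particular, $H^*(\gr{u};R)^{\gr{l}'}_\mu \neq 0$ whenever $\mu + \rho$ is regular.

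\begin{Lem} \label{lem:elliptic}
There is $C > 0$ such that, for all $\lambda, \mu, p$ and every unit vector $\phi \in C^*_\mu(E_\lambda \otimes F^p)$,
\[
  |\mu|^2 \leq C(1 + \lambda), \qquad \lambda \leq C\left(1 + |\mu|^2 + \langle \Box_0 \phi, \phi \rangle\right).
\]
\end{Lem}
\begin{proof}
Let vector fields act on the factor $E_\lambda$ only; each has norm $O(\lambda^{1/2})$. For $Z \in \gr{z}$ we have $Z\phi = \mu(Z)\phi + O(1)$, which gives the first inequality.

Let $\mathrm{L}_j$ be an orthonormal basis of $[\gr{p},\gr{p}]$ and let $\epsilon_j$ be exterior multiplication by the dual basis. Up to an operator bounded uniformly in $\lambda$, we have $\delta = \sum \epsilon_j \mathrm{L}_j$. The anticommutator of $\epsilon_j$ and $\epsilon_k^*$ is $1$ for $j = k$ and $0$ otherwise. Also $\mathrm{L}_j^* = -\bar{\mathrm{L}}_j$, and commutators of vector fields are vector fields. Therefore
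\[
  \langle \Box_0\phi,\phi \rangle = \sum_j \|\mathrm{L}_j\phi\|^2 + O(1 + \lambda^{1/2}), \qquad \|\bar{\mathrm{L}}_j\phi\|^2 = \|\mathrm{L}_j\phi\|^2 + O(\lambda^{1/2}).
\]
The $\mathrm{L}_j$, the $\bar{\mathrm{L}}_j$ and $\gr{z}$ span $\C\gr{g}$. For an orthonormal basis $\mathrm{X}_i$ of $\gr{g}$ we get
\[
  \lambda = \sum_i \|\mathrm{X}_i\phi\|^2 \leq C\left( \langle \Box_0\phi,\phi \rangle + |\mu|^2 + 1 + \lambda^{1/2} \right),
\]
and the last term can be absorbed.
\end{proof}

\begin{Prop} \label{prop:suff}
Assume $\DF$. Then $\dd'$ has closed range in every bidegree, with coefficients in $\FF$, and $H^q(\gr{v};E_\lambda \otimes F^p) = 0$ for all $p,q$ and all $\lambda \neq 0$.
\end{Prop}
\begin{proof}
Apply Lemma~\ref{lem:split} to $M = E_\lambda \otimes F^p$, $\lambda \neq 0$. On a weight $\mu \neq 0$ we have $\Box \geq |\mua|^2$. By $\DF$ applied to $k_0\mu$, and by Lemma~\ref{lem:elliptic}, the numbers $|\mua|$ that occur are positive and admissible relative to $\lambda^{1/2}$.

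Consider the weight $0$. The module $F^1$ is an extension of the trivial module $(\gr{p}/\gr{v})^*$ by $(\C\gr{g}/\gr{p})^*$. So $\OO(F^p)$ has an equivariant filtration whose quotients are sums of copies of the bundles $\Omega^j$ on $\GC/P$. This variety is projective and $G$ is connected, so by Hodge theory $G$ acts trivially on $H^q(\GC/P;\Omega^j)$. Being compact, it then acts trivially on $H^q(\GC/P;\OO(F^p))$. Since $E_\lambda$ has no nonzero vector fixed by left translations, \eqref{eq:flag} and~\eqref{eq:hs} show that $C^*_0(M)$ is exact. Thus $\Box_0$ is positive definite on $C^*_0(M)$, and by Lemma~\ref{lem:elliptic} it is at least $1$ for all but finitely many $\lambda$.

Hence $\Box$ is injective. As $\kappa^{p,q}(\lambda)^2$ is one of its eigenvalues, $\kappa^{p,q}(\lambda)$ is admissible, and Proposition~\ref{prop:araujo} applies.
\end{proof}

In the opposite direction, cohomology on $\GC/P$ produces small singular values.

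\begin{Lem} \label{lem:small}
Let $\mu \in \Gamma$ satisfy $\mua \neq 0$ and $H^q(\GC/P;\OO(F^p \otimes \C_{-\mu})) \neq 0$. Then $\kappa^{p,q}(\lambda) \leq |\mua|$ for some $\lambda \leq C(1 + |\mu|^2)$, with $C$ independent of $\mu$.
\end{Lem}
\begin{proof}
By~\eqref{eq:flag} and~\eqref{eq:hs} there are $\lambda$ and a unit vector $\phi \in C^q_\mu(E_\lambda \otimes F^p)$ with $\Box_0\phi = 0$. Lemma~\ref{lem:elliptic} bounds $\lambda$, and Lemma~\ref{lem:split} gives $(\dd')^*\dd'(1 \otimes \phi) = |\mua|^2 (1 \otimes \phi)$.
\end{proof}

\section{Finiteness and left-invariance of cohomology} \label{sec:main}

\begin{Thm} \label{thm:main}
Let $G$ be a compact connected Lie group and $\VV$ a left-invariant involutive structure on $G$, with Lie algebra $\gr{v}$. Let $\FF$ be $\cinfty(G)$, $\D'(G)$, $\gev^s(G)$ or $\D'_s(G)$, $s \geq 1$. The following are equivalent.
\begin{enumerate}
\item $H^{p,p}_\VV(G;\FF)$ is finite dimensional for every $p$.
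\item $H^{p,q}_\VV(G;\FF)$ is finite dimensional for every $p$ and $q$.
\item The inclusion of left-invariant forms induces an isomorphism $H^q(\gr{v};F^p) \cong H^{p,q}_\VV(G;\FF)$ for every $p$ and $q$.
\item $\gr{v}$ is of parabolic type and satisfies $\DF$.
\end{enumerate}
In that case the hull of $\gr{v}$ is parabolic.
\end{Thm}
\begin{proof}
Propositions~\ref{prop:suff} and~\ref{prop:araujo} show that (4) implies (3). Clearly (3) implies (2), and (2) implies (1).

Assume (1), and let $H$ be the hull of $\gr{v}$ and $X = \GC/H$. By Proposition~\ref{prop:araujo}, Lemma~\ref{lem:hull} and~\eqref{eq:bott}, every $H^p(X;\OO(F^p))$ is finite dimensional. Lemma~\ref{lem:diag}, applied to
\[
  0 \to (\C\gr{g}/\gr{h})^* \to F^1 \to (\gr{h}/\gr{v})^* \to 0,
\]
gives the same for every $H^p(X;\Omega^p_X)$. By Proposition~\ref{prop:parabolic}, $H$ is a parabolic subgroup $P$. Since $[\gr{h},\gr{h}] \subset \gr{v} \subset \gr{h}$, the subalgebra $\gr{v}$ is of parabolic type.

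It remains to prove $\DF$. Let $\mu \in \Gamma \setminus 0$. Then $\mua \neq 0$, for otherwise the hull would lie in the kernel of a nontrivial character of $P$. If $\gr{v} = \gr{p}$ the numbers $|\mua|$ are bounded below and we are done. Otherwise choose $\gr{v} \subset \gr{v}_1 \subset \gr{p}$ with $\dim \gr{v}_1/\gr{v} = 1$, and set $F_1^p \dfn \wedge^p(\C\gr{g}/\gr{v}_1)^*$.

A maximal torus of $P$ has a finite, nonempty set of fixed points in $X$. By Lemma~\ref{lem:loc}, some $H^p(X;\Omega^p_X \otimes \OO(\C_{-\mu}))$ is nonzero. By Lemma~\ref{lem:diag}, so is some $H^p(X;\OO(F_1^p \otimes \C_{-\mu}))$; take the largest $p$ with this last property. The sequence $0 \to F_1^{p+1} \to F^{p+1} \to F_1^p \to 0$ yields an exact sequence
\[
  H^p(X;\OO(F^{p+1} \otimes \C_{-\mu})) \to H^p(X;\OO(F_1^p \otimes \C_{-\mu})) \to H^{p+1}(X;\OO(F_1^{p+1} \otimes \C_{-\mu})) = 0,
\]
whose first term is therefore nonzero. By Lemma~\ref{lem:small},
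\[
  \kappa^{p+1,p}(\lambda) \leq |\mua| \quad \text{for some } \lambda \leq C(1 + |\mu|^2).
\]
The index $p$ depends on $\mu$, but it ranges over a finite set. Each family $\kappa^{p+1,p}$ is admissible by Proposition~\ref{prop:araujo}, because $H^{p+1,p+1}_\VV(G;\FF)$ is finite dimensional. This proves $\DF$.
\end{proof}

We now ask how much is already detected by $p = 0$. Call $\gr{v}$ \emph{graded} if some algebraic homomorphism $\gamma: \C^* \to \GC$ normalizes the hull $H$ and has only positive weights on $\gr{u}_H$. This holds in each of the following cases.
\begin{itemize}
\item A maximal torus $S$ of $\GC$ normalizes $\gr{v}$, or merely $H$. Take $\gamma$ in $S$, regular and dominant for a Borel subgroup containing $SU_H$.
\item $U_H$ is the unipotent radical of a parabolic subgroup, for instance $U_H$ is trivial. That subgroup is the normalizer of $U_H$, so it contains $H$, and we take $\gamma$ in the center of one of its Levi factors.
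\end{itemize}

\begin{Thm} \label{thm:p0}
If $\gr{v}$ is graded, the conditions of Theorem~\ref{thm:main} are also equivalent to each of the following.
\begin{enumerate}
\item[(5)] For every $q$, every class in $H^{0,q}_\VV(G;\FF)$ is left-invariant.
\item[(6)] For every $q$, $H^{0,q}_\VV(G;\FF)$ is finite dimensional.
\end{enumerate}
\end{Thm}
\begin{proof}
Since (3) implies (5) and (5) implies (6), we assume (6) and prove (4).

The group $H_1 \dfn \gamma(\C^*)H$ has unipotent radical $U_H$. Choose a Levi factor $L_1$ of $H_1$ containing $\gamma(\C^*)$, and take $L_H = L_1 \cap H$. By Proposition~\ref{prop:araujo} and Lemma~\ref{lem:hull},
\begin{equation} \label{eq:ofinite}
  \dim H^*(\gr{u}_H;R)^{L_H} < \infty.
\end{equation}
Hence the Euler characteristic
\[
  e(V) \dfn \sum_q (-1)^q \dim H^q(\gr{u}_H;V)^{L_1} = \sum_q (-1)^q \dim (V \otimes \wedge^q \gr{u}_H^*)^{L_1}
\]
vanishes for all but finitely many irreducible $G$-modules $V$. Moreover $e(\C) = 1$, since $\gamma$ has only negative weights on $\wedge^q\gr{u}_H^*$ for $q > 0$.

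We claim that $H_1$ is parabolic. Let $S \ltimes N$ be a Borel subgroup of $H_1$, with $S$ a maximal torus of $L_1$ and $N$ unipotent. Conjugation in $\GC$ does not change $e$. So we may assume that $S$ is the complexification of a subtorus $S_0$ of a maximal torus $T \subset G$, and that the Lie algebra of $N$ lies in the sum of the positive root spaces. Let $\Psi$ be the list of weights of $S$ on that Lie algebra. Weyl's character formula for $L_1$ gives
\[
  e(V) = \int_{S_0} \chi_V D \,\dd s, \qquad D \dfn \prod_{\alpha \in \Psi} (1 - e^{-\alpha}),
\]
where $\chi_V$ is the character of $V$ and Haar measures have mass one. The finite sum $f \dfn \sum_V e(V)\overline{\chi_V}$ is nonzero. The identity $\int_{S_0} \chi D \,\dd s = \int_G \chi f$ holds for characters $\chi$, hence for all continuous class functions. By Weyl's integration formula we obtain an equality of measures on $T$:
\begin{equation} \label{eq:measures}
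  \sum_{w \in W} w_*(D \,\dd s) = f \prod_{\alpha > 0} (1 - e^{\alpha})(1 - e^{-\alpha}) \,\dd t.
\end{equation}
The right side is nonzero and absolutely continuous. So $S_0 = T$, and $\Psi$ is a set of positive roots.

In a lexicographic order defining the positive roots, the highest frequency on the right of~\eqref{eq:measures} is $\nu + 2\rho$ with $\nu$ dominant. Its length is at least $2|\rho|$. Each frequency on the left is $W$-conjugate to some $-\sigma_J$, where $\sigma_J \dfn \sum_{\alpha \in J} \alpha$ and $J \subset \Psi$. Now $\rho - \sigma_J$ is a weight of the $\C\gr{g}$-module $V_\rho$, so $|\rho - \sigma_J| \leq |\rho|$. Thus $|\sigma_J| \geq 2|\rho|$ forces $\sigma_J = 2\rho$. Hence $\Psi$ contains all the positive roots, and the claim follows.

Write $P = H_1$ and use the notation of Section~\ref{sec:parabolic}. The subgroup $H$ is normal in $P$, and $P/H$ is a torus. For any $\mu \in \Gamma$ and any positive root $\alpha$, at most one integer $k$ satisfies $\langle k\mu + \rho, \alpha \rangle = 0$. If $H \neq P$, take $\mu \neq 0$ trivial on $H$. Then $H^*(\gr{u};R)^{\gr{l}'}_{k\mu} \neq 0$ for infinitely many $k$ by~\eqref{eq:kostant}, contradicting~\eqref{eq:ofinite}. So $H = P$. As before, $\gr{v}$ is of parabolic type and $\mua \neq 0$ for all $\mu \in \Gamma \setminus 0$.

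Finally, for each such $\mu$ there is $1 \leq k \leq 1 + \dim G$ with $k\mu + \rho$ regular. By~\eqref{eq:kostant}, \eqref{eq:flag} and Lemma~\ref{lem:small}, we have $\kappa^{0,q}(\lambda) \leq k|\mua|$ for $q = i(k\mu)$ and some $\lambda \leq C(1 + |\mu|^2)$. All the families $\kappa^{0,q}$ are admissible by (6), and $\DF$ follows.
\end{proof}

\section{Applications} \label{sec:app}

\subsection{First consequences}

\begin{Cor} \label{cor:elliptic}
If $\VV$ is elliptic, that is, $\gr{v} + \bar{\gr{v}} = \C\gr{g}$, then left-invariant forms compute $H^{p,q}_\VV(G;\FF)$ for all $p$, $q$ and $\FF$. The elliptic subalgebras are exactly those of parabolic type with $\gr{a} + \bar{\gr{a}} = \gr{z}$.
\end{Cor}
\begin{proof}
An elliptic complex on a compact manifold has finite dimensional smooth cohomology. So $\gr{v}$ is of parabolic type and satisfies $(\mathrm{D}_{\cinfty})$, which implies every $\DF$. The last assertion follows from $\C\gr{g} = \gr{z} \oplus \gr{l}' \oplus \gr{u} \oplus \bar{\gr{u}}$.
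\end{proof}

If $\gr{v}$ is also semisimple then $\gr{a} = \gr{u} = 0$, and hence $\gr{v} = \C\gr{g}$. So the only structures covered by~\cite[Corollary~8.2]{araujo} are the de Rham structures of semisimple groups.

We can compute the cohomology as well. Let $c: \gr{z}^* \to H^2(G/L;\C)$ be the linear extension of $\mu \mapsto c_1(\OO(\C_\mu))$, and let $\gr{a}^\perp \subset \gr{z}^*$ be the annihilator of $\gr{a}$. Consider the Koszul complex
\[
  \mathcal{K}_p^j \dfn H^{2j}(G/L;\C) \otimes \wedge^{p-j}\gr{a}^\perp,
\]
whose differential $\mathcal{K}_p^j \to \mathcal{K}_p^{j+1}$ is the $H^*(G/L;\C)$-linear antiderivation extending $c|_{\gr{a}^\perp}$. For complex structures, descriptions of the following kind go back to Pittie~\cite{pittie}.

\begin{Cor}
Under the conditions of Theorem~\ref{thm:main},
\[
  H^{p,q}_\VV(G;\FF) \cong \bigoplus_{i + j = q} H^i(\gr{a} \oplus \gr{l}') \otimes H^j(\mathcal{K}_p).
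\]
In particular $H^{0,q}_\VV(G;\FF) \cong H^q(\gr{a} \oplus \gr{l}')$.
\end{Cor}
\begin{proof}
Only the weight $0$ contributes in Lemma~\ref{lem:split}. By~\eqref{eq:hs} and~\eqref{eq:flag}, it suffices to show that $H^j(\GC/P;\OO(F^p)) \cong H^j(\mathcal{K}_p)$. The bundle $\OO(F^p)$ is filtered with quotients $\Omega^k \otimes \wedge^{p-k}\gr{a}^\perp$. On $\GC/P = G/L$ we have $H^j(\Omega^k) = 0$ for $j \neq k$, and $H^j(\Omega^j) = H^{2j}(G/L;\C)$~\cite{bott}. So the spectral sequence of the filtration has first page $\mathcal{K}_p$, and all differentials after the first vanish for degree reasons. The first is the antiderivation induced by the connecting map of
\[
  0 \to \Omega^1 \to \OO(F^1) \to \gr{a}^\perp \otimes \OO \to 0.
\]
This sequence is obtained by restriction to $\gr{a}^\perp$ from the dual Atiyah sequence of the torus bundle $\GC/[P,P] \to \GC/P$. Its connecting map is therefore $c|_{\gr{a}^\perp}$, up to a nonzero constant~\cite{atiyah}.
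\end{proof}

\begin{Rem}
For finiteness in all bidegrees, the whole difference between the smooth and Gevrey theories lies in $\DF$. This difference occurs on every $G$ of rank $r \geq 2$. Take $P$ a Borel subgroup, identify $\Gamma$ with $\Z^r$, and choose $\gr{a}$ so that $|\mua|$ is comparable to $|\mu_1 + \theta\mu_2| + \sum_{j > 2}|\mu_j|$, with $\theta$ real and irrational. As in~\cite{greenfield72}, we prescribe the growth of the denominators $q_k$ of the convergents of $\theta$, whose approximation errors $|q_k\theta - p_k|$ are comparable to $1/q_{k+1}$. If $q_{k+1}$ is comparable to $\exp(q_k^{1/s_0})$, then $(\mathrm{D}_{\gev^s})$ holds exactly for $s < s_0$. If $q_{k+1}$ is comparable to $\exp(\log^2 q_k)$, it holds for all $s$, while $(\mathrm{D}_{\cinfty})$ fails.
\end{Rem}

\subsection{CR structures of hypersurface type}

Let $\gr{t}$ be the Lie algebra of $T$. Charbonnel and Khalgui~\cite{ck} showed that, up to conjugation, a left-invariant CR structure of hypersurface type has one of the forms
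\[
  \text{CR0:} \quad \gr{m} \oplus \bigoplus_{\beta > 0} \gr{g}_\beta, \qquad\qquad
  \text{CR1:} \quad \gr{m} \oplus \C(t + x) \oplus \bigoplus_{\beta > 0,\ \beta \neq \alpha} \gr{g}_\beta.
\]
Here $\gr{m} \subset \C\gr{t}$ and the $\gr{g}_\beta$ are the root spaces. In the second case $\alpha$ is a simple root, $\gr{m} \subset \ker\alpha$, $t \in \gr{t}$ and $x \in \gr{g}_\alpha \setminus 0$. The following answers the question raised in the introduction of~\cite{jjnw}.

\begin{Cor}
If $\gr{v}$ is of type CR1, then $\bigoplus_q H^{0,q}_\VV(G;\FF)$ is infinite dimensional.
\end{Cor}
\begin{proof}
The hull $H$ lies in the Borel subgroup $B$ of the positive roots. It contains the unipotent radical $U^\alpha$ of the parabolic subgroup with Levi roots $\pm\alpha$. Since $U^\alpha$ has codimension one in $U_B$, either $U_H = U^\alpha$ or $U_H = U_B$. In both cases $\gr{v}$ is graded. As $\gr{m}$ commutes with $t + x$, the group $H/U^\alpha$ is commutative, whereas $B/U^\alpha$ is not. So $H \neq B$, and $H$ is not parabolic. Now apply Theorems~\ref{thm:main} and~\ref{thm:p0}.
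\end{proof}

\subsection{A single degree}

Let $K \subset G$ be a closed connected subgroup with Lie algebra $\gr{k}$, and suppose that $\gr{v}$ is of parabolic type in $\C\gr{k}$. The notation of Section~\ref{sec:parabolic} now refers to $K$. This covers the CR0 structures. It also covers every real structure $\gr{v} = \bar{\gr{v}}$: take for $K$ the closure of the subgroup generated by $\gr{v} \cap \gr{g}$, and $P = K_\C$. For real structures it is shown in~\cite{afjr} that smooth solvability in the first degree implies it in all degrees, with a converse for abelian $\gr{v}$. The next result treats each degree separately.

\begin{Thm} \label{thm:range}
Let $\Gamma_q$ be the set of $\mu \in \Gamma$ such that $\mua \neq 0$, $\mu + \rho$ is regular, and $H^{q - i(\mu) - j}(\gr{l}') \neq 0$ for some $0 \leq j < \dim\gr{a}$. With coefficients in $\FF$, the map $\dd'$ from bidegree $(0,q)$ to $(0,q+1)$ has closed range if and only if the numbers $|\mua|$, $\mu \in \Gamma_q$, are $\FF$-admissible relative to $|\mu|$.
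\end{Thm}
\begin{proof}
Apply Lemma~\ref{lem:split} to $K$ and $M = E_\lambda$, using on $[\gr{p},\gr{p}]$ the inner product given by the Killing form of $[\gr{k},\gr{k}]$.

We first show that the nonzero eigenvalues of $\Box_0$ exceed some $c_0 > 0$ independent of $\lambda$. The complex $C^*([\gr{p},\gr{p}];M)$ is the total complex of $C^*(\gr{l}';C^*(\gr{u};M))$. The differential of $\gr{u}$ commutes with the unitary action of $[L,L]$, hence so does its adjoint. Thus $\Box_0 = \Box_{\gr{l}'} + \Box_{\gr{u}}$, a sum of commuting nonnegative operators. The eigenvalues of $\Box_{\gr{l}'}$ belong to the discrete spectrum of the Hodge Laplacian of the compact group $[L,L]$. By Kostant's formula~\cite[Theorem~5.7]{kostant}, those of $\Box_{\gr{u}}$ have the form $\frac12(|\nu + \rho|^2 - |\xi + \rho|^2)$, with $\nu, \xi$ weights and $\nu - \xi$ in the root lattice. These are rational numbers with bounded denominators, so $c_0$ exists.

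Consequently the eigenvalues of $(\dd')^*\dd'$ in $(0,c_0)$ come from $\wedge^*\gr{a}^* \otimes \ker\Box_0$, where $\dd'$ is multiplication by $\mua$. On $\wedge^j\gr{a}^*$ this map is nonzero exactly when $\mua \neq 0$ and $0 \leq j < \dim\gr{a}$, and its only nonzero singular value is then $|\mua|$. By~\eqref{eq:hs} and~\eqref{eq:kostant}, the weights that contribute in degree $q$ are those $\mu \in \Gamma_q$ for which $E_\lambda$ contains the $K$-module $V_\nu$ with $\nu + \rho \in W(\mu + \rho)$.

Every such $\lambda$ satisfies $|\mu|^2 \leq C(1 + \lambda)$. Conversely, each $\mu \in \Gamma_q$ contributes for some $\lambda \leq C(1 + |\mu|^2)$. Indeed, fix finitely many generators of the monoid of dominant weights of $K$, and for each of them a $G$-module containing the corresponding $K$-module. The weight $\nu$ is a sum of $O(1 + |\nu|)$ generators. The associated tensor product of $G$-modules contains $V_\nu$, and all its weights have length $O(1 + |\nu|)$. The result now follows from Proposition~\ref{prop:araujo}.
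\end{proof}

Finally, the equivalence between finiteness and left-invariance does not hold one bidegree at a time. In other words, the vanishing condition in~\cite[Theorem~8.1]{araujo} is not automatic.

\begin{Exa}
Let $G = K = \mathrm{SU}(4)$ and let $P$ be the standard Borel subgroup, so that $\Gamma = \Z^4/\Z(1,1,1,1)$ and $\rho = (3,2,1,0)$. The weight $\omega \dfn (-1,2,0,0)$ is primitive. Let $A_1, A_2$ be a basis of $\gr{t} \cap \ker\omega$ and put $\gr{a} \dfn \C(A_1 + iA_2)$. Then $\gr{v} = \gr{a} \oplus \gr{u}$ is a CR structure of hypersurface type.

We have $\mua = 0$ exactly for $\mu \in \Z\omega$, and $|\mua|$ is bounded below on the rest of $\Gamma$. By Theorem~\ref{thm:range}, $\dd'$ has closed range in every bidegree $(0,q)$. The weight $k\omega + \rho = (3 - k, 2 + 2k, 1, 0)$ is singular for $k = -1, 2, 3$. Otherwise $i(k\omega)$ equals $0$ for $k = 0$, $1$ for $k = 1$, $2$ for $k \leq -2$, and $3$ for $k \geq 4$. For $k = 1$ the module $V_\nu$ in~\eqref{eq:kostant} is the standard representation, which has multiplicity $4$ in $R$. Lemma~\ref{lem:split} and Proposition~\ref{prop:araujo} give
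\[
  H^{0,0}_\VV(G;\FF) = \C, \qquad H^{0,1}_\VV(G;\FF) \cong \gr{a}^* \oplus \C^4.
\]
So $H^{0,1}_\VV(G;\FF)$ has dimension $5$, while its left-invariant classes form a line. In agreement with Theorem~\ref{thm:p0}, the space $H^{0,2}_\VV(G;\FF)$ is infinite dimensional.
\end{Exa}

\end{document}
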